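\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sd}{\triangle}
\DeclareMathOperator{\dir}{dir}

\title{Symmetric matrices, vines, and rhombus tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sturmfels, Tsukerman and Williams wrote the entries of a symmetric matrix as sums over Catalan paths, weighted by connected principal and almost-principal minors. We classify the systems of minors that admit a Laurent formula of this kind, and we give the formula for each of them. They are indexed by the maximum classes of VC-dimension two, which include all regular vines and all rhombus tilings. For a vine, each entry is a cancellation-free sum over paths. For a rhombus tiling, and only then, every signed minor has a positive expansion. We also determine which systems identify the elliptope with a cube, and we make that bijection explicit.
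\end{abstract}
\maketitle

\section{Introduction}

This paper concerns formulas that recover an $n\times n$ matrix $X=(x_{ij})$ from a small set of its minors. Sturmfels, Tsukerman and Williams \cite{STW} proved such a formula for symmetric $X$, following a conjecture of Kenyon and Pemantle \cite{KP}. It uses the minors indexed by intervals, and it has one term for each Catalan path. They asked whether C-vines lead to similar formulas. We obtain one for every regular vine, as a special case of a much more general identity.

Let $n\ge2$. The entries of $X$ are indeterminates, and $X$ may be general or symmetric. We write $Ik$ for $I\cup\{k\}$ and $I\sd k$ for the symmetric difference of $I$ and $\{k\}$. For $I\subseteq[n]$, let $p_I$ be the principal minor on $I$, with $p_\emptyset=1$. For $k,l\notin I$, let $a_{kl|I}$ be the minor with rows $k,I$ and columns $l,I$, where $k$ and $l$ are listed first. Thus $a_{kk|I}=p_{Ik}$, and $a_{kl}:=a_{kl|\emptyset}=x_{kl}$. The signs used in \cite{STW} are postponed to Section~\ref{sec:tilings}. For $k\ne l$ we have
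\begin{equation}\label{eq:quadric}
a_{kl|I}\,a_{lk|I}\;=\;p_{Ik}\,p_{Il}-p_I\,p_{Ikl}.
\end{equation}

Subsets of $[n]$ are the vertices of the $n$-cube. The \emph{edge} $(k|I)=\{I,Ik\}$ has direction $k$, and the \emph{square} $(kl|I)=\{I,Ik,Il,Ikl\}$ has direction $\{k,l\}$. A \emph{chart} is a family $\K$ of $\binom{n+1}{2}+1$ subsets of $[n]$ that contains $\emptyset$ and contains a square in each of the $\binom n2$ directions. That square is unique, and we denote it by $(kl|B_{kl})$. The \emph{coordinates} of $\K$ are the minors $p_I$ for $I\in\K$, together with $a_{kl|I}$ and $a_{lk|I}$ for the squares $(kl|I)$ of $\K$.

The intervals form a chart, and its coordinates are the connected minors of \cite{STW}. Every regular vine gives a chart, and so does every rhombus tiling of a $2n$-gon. In the language of learning theory, charts are the maximum classes of VC-dimension two that contain $\emptyset$.

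The role of Catalan paths is taken over by routes. Fix $i\in[n]$, and let $(kl|I)$ be a square of $\K$ with $i\notin Ikl$. Its \emph{near corner} is
$$N\;=\;I\,\cup\,(\{k\}\cap B_{il})\,\cup\,(\{l\}\cap B_{ik}).$$
The two edges of the square that meet at $N$ are its \emph{entrances}, and the other two are its \emph{exits}. A \emph{step} goes from an entrance to an exit. If the exit has direction $k$, then the weight of the step is
$$
\begin{array}{cl}
p_{N\sd l}/p_N&\text{if the entrance has direction $k$ (a \emph{straight} step)},\\[3pt]
\pm\,a_{lk|I}/p_N&\text{if the entrance has direction $l$ (a \emph{turn})}.
\end{array}
$$
The sign is plus if $l\in N$ and minus otherwise. An \emph{$i$-route} $P$ starts at an edge $(k|B_{ik})$ with $k\neq i$ and takes zero or more steps. Its weight $W(P)$ is $a_{ik|B_{ik}}$ times the weights of its steps. Each edge $(i|I)$ of $\K$ also counts as an $i$-route, with no steps and with weight $p_{Ii}$. We obtain $\overline W(P)$ from $W(P)$ by replacing each $a_{kl|I}$ with $a_{lk|I}$. For symmetric $X$ the two weights agree.

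\begin{theorem}\label{thm:main}
Let $\K$ be a chart and $i,j\in[n]$. Take any chain $\emptyset=I_0\subset I_1\subset\dots\subset I_m$ in $\K$ with $|I_t|=t$, in which $I_m$ is the first set to meet $\{i,j\}$. Then
\begin{equation}\label{eq:main}
x_{ij}\;=\;\sum_{t=1}^m\ \sum_{P,Q}\ \frac{W(P)\,\overline W(Q)}{p_{I_{t-1}}\,p_{I_t}},
\end{equation}
where $P$ runs over the $i$-routes and $Q$ over the $j$-routes that end at the edge $\{I_{t-1},I_t\}$. If $\{j\}\in\K$, then
\begin{equation}\label{eq:single}
x_{ij}\;=\;\sum_P W(P),
\end{equation}
where $P$ runs over the $i$-routes ending at $(j|\emptyset)$, and no two terms share a monomial.
\end{theorem}

For the chart of intervals, \eqref{eq:single} is the Catalan path formula; see Example~\ref{ex:catalan}. The C-vine for $n=4$ is the chart $\{\emptyset,1,2,3,4,12,13,14,123,124,1234\}$. Here three $3$-routes end at $(4|\emptyset)$, namely
$$(1|\emptyset)\to(4|\emptyset),\qquad (2|1)\to(4|1)\to(4|\emptyset),\qquad (4|12)\to(4|1)\to(4|\emptyset).$$
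Their weights add up to
$$x_{34}\;=\;\frac{a_{31}a_{14}}{p_1}+\frac{a_{32|1}a_{24|1}}{p_1p_{12}}+\frac{a_{34|12}}{p_{12}}.$$

Call a Laurent monomial in the coordinates \emph{reduced} if only principal minors have negative exponents, and no product $a_{kl|I}a_{lk|I}$ appears in it. For symmetric $X$ this means that it is squarefree in the $a_{kl|I}$. We shall see that each element of $\Z[x_{ij}]$ is a unique integer combination of reduced monomials, called its \emph{expansion}. Our second theorem says exactly how far each feature of the Catalan path formula extends.

\begin{theorem}\label{thm:class}
Let $X$ be symmetric, and let $\K$ be a family of subsets of $[n]$ with $\emptyset\in\K$.
\begin{enumerate}
\item[(a)] $\K$ is a chart if and only if the $p_I$ with $\emptyset\ne I\in\K$ are algebraically independent and each $x_{ij}$ is a polynomial in these $p_I^{\pm1}$ and the minors $a_{kl|I}$ of the squares of $\K$.
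\end{enumerate}
Now suppose that $\K$ is a chart.
\begin{enumerate}
\item[(b)] All nonzero coefficients in the expansions of the entries are $\pm1$ if and only if $\K$ contains all singletons. This holds for every regular vine.
\item[(c)] With the signs of Section~\ref{sec:tilings}, all minors of $X$, of every size and position, have expansions with nonnegative coefficients if and only if $\K$ is the vertex set of a rhombus tiling.
\item[(d)] The partial correlations of the squares of $\K$ map the set of correlation matrices bijectively onto $(-1,1)^{\binom n2}$ if and only if $[n]\in\K$.
\end{enumerate}
\end{theorem}

The closest earlier results are as follows. Kenyon and Pemantle \cite{KP} proved a Laurent property for every rhombus tiling, allowing almost-principal minors in denominators, and they parametrized positive definite matrices by tilings. Their combinatorial formula is for the tiling by intervals only. Changes of tiling are governed by the hexahedron and Kashaev recurrences \cite{KP2,Leaf}, and Melotti \cite{Mel} solved the latter on $\Z^3$ by a loop model. The bijection in (d) is known for regular vines \cite{BC,KC,Joe}, where it is computed recursively. Vines were recently identified with extremal lattices in \cite{TTT}.

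Section~\ref{sec:sweeps} develops the combinatorics of charts. Theorem~\ref{thm:main} and part (a) are proved in Section~\ref{sec:routes}. Parts (b), (c) and (d) occupy Sections~\ref{sec:vines}, \ref{sec:tilings} and \ref{sec:corr}. Section~\ref{sec:tilings} also contains a subtraction-free formula for the entries in an arbitrary rhombus tiling.

\section{Charts and sweeps of the cube}\label{sec:sweeps}

Let $\LL$ be a family of subsets of $[n]$. Write $\dir(\LL)$ for the set of all $D\subseteq[n]$ such that $\LL$ contains a face of the cube with direction set $D$. The edges of $\LL$ in direction $k$ are recorded by
$$\LL^k\;=\;\{I\in\LL: k\notin I,\ Ik\in\LL\}.$$
We use three standard facts \cite{Law,BCDK}, which are collected in \cite[Sections 2 and 3]{CCMW}.
\begin{enumerate}
\item[(A1)] We have $|\dir(\LL)|\le|\LL|$. If equality holds, $\LL$ is called \emph{ample}.
\item[(A2)] If $\LL$ is ample, then each $\LL^k$ is ample, and any $I,J\in\LL$ are joined in $\LL$ by a path of length $|I\sd J|$.
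\item[(A3)] If $\LL$ is ample and every subset of $D$ occurs as a \emph{trace} $I\cap D$ with $I\in\LL$, then $D\in\dir(\LL)$.
\end{enumerate}
By (A2), an ample family $\LL$ has as many edges in direction $k$ as there are sets in $\dir(\LL)$ containing $k$. Likewise, it has as many squares in direction $\{k,l\}$ as there are sets in $\dir(\LL)$ containing $k$ and $l$.

Let $\K$ be a chart. By (A1), $\K$ is ample, and $\dir(\K)$ consists of the sets of size at most two. So $\K$ has $n$ edges in each direction $k$, and one square in each direction $\{k,l\}$. The chains required in Theorem~\ref{thm:main} exist by (A2).

A subfamily of $\K$ is \emph{full} if it is ample and has an edge in every direction. The next lemma is a relative version of the corner peeling of two-dimensional ample families in \cite{CCMW}.

\begin{lemma}\label{lem:extend}
If $\LL\subsetneq\K$ is full, then some square of $\K$ has exactly three vertices in $\LL$. Adding the fourth vertex gives a full family with exactly one more square and two more edges.
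\end{lemma}

\begin{proof}
Consider triples $(k,U,U_0)$, where $U,U_0\in\LL$ agree in coordinate $k$, and
$$U\sd k\in\K\setminus\LL,\qquad U_0\sd k\in\LL.$$
Such triples exist because $\K$ is connected and $\LL$ has an edge in every direction. Choose one for which $d=|U\sd U_0|$ is minimal. If $d=1$, the two edges in direction $k$ span the desired square.

Suppose $d\ge2$. By (A2) for $\K^k$, there is $l\in U\sd U_0$ such that $U_1=U_0\sd l$ and $U_1\sd k$ lie in $\K$. If $U_1\in\LL$, then $(k,U,U_1)$ or $(k,U_1,U_0)$ is a triple of smaller distance, depending on whether $U_1\sd k$ is in $\LL$. If $U_1\notin\LL$, take a shortest path in $\LL$ from $U_0$ to $U$, and let $Z$ be the vertex from which it moves in direction $l$. Then $(l,U_0,Z)$ is a triple of smaller distance. Both cases contradict minimality.

The direction of the new square is not in $\dir(\LL)$, since $\K$ has only one square in that direction. By (A1), the enlarged family is ample and gains no other direction set. The counts of edges and squares follow.
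\end{proof}

Let $\C_i$ be the union of the edges of $\K$ in direction $i$. It has $2n$ vertices and contains the $n-1$ squares $(ik|B_{ik})$. By (A1), it is full and has no other squares. Using Lemma~\ref{lem:extend}, we grow $\C_i$ to $\K$ one vertex at a time. We call this an \emph{$i$-sweep}.

\begin{lemma}\label{lem:sweep}
Let $f=(kl|I)$ be a square of $\K$ with $i\notin Ikl$. In any $i$-sweep, the vertex that completes $f$ is opposite to its near corner. The two edges created at that moment are the exits of $f$.
\end{lemma}

\begin{proof}
Let $\LL$ be the family just before $f$ is completed, and let $N$ be the corner opposite to the new vertex. Then $\LL$ contains the edge $\{N,N\sd k\}$ and the edge $(k|B_{ik})$. The family $\LL^k$ is connected and has no edge in direction $l$. Hence $l\in N$ if and only if $l\in B_{ik}$. In the same way, $k\in N$ if and only if $k\in B_{il}$.
\end{proof}

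The vertex opposite to $N$ is the \emph{far corner} of $f$. By Lemma~\ref{lem:sweep}, each vertex of $\K\setminus\C_i$ that avoids $i$ is the far corner of exactly one square. An edge $(k|I)$ of $\K$ with $i\notin I$ either lies in $\C_i$, and is then the start of an $i$-route, or is an exit of exactly one square. Entrances are created before exits, so a route crosses squares in the order of the sweep. In particular, it crosses no square twice.

\section{Square matrices and routes}\label{sec:routes}

Set $a_{ij|I}=0$ when $I$ meets $\{i,j\}$. For $i,j,k\notin I$, not necessarily distinct, Sylvester's determinantal identity gives
\begin{equation}\label{eq:sylv}
\frac{a_{ij|I}}{p_I}-\frac{a_{ij|Ik}}{p_{Ik}}\;=\;\frac{a_{ik|I}\,a_{kj|I}}{p_I\,p_{Ik}}.
\end{equation}
For distinct $i,k,l\notin I$ we deduce two relations, which for symmetric $X$ are the edge trinomials of \cite{BDKS}:
\begin{align}
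p_{Il}\,a_{ik|I}&\;=\;p_I\,a_{ik|Il}+a_{lk|I}\,a_{il|I},\label{eq:tri1}\\
p_{Ikl}\,a_{ik|I}&\;=\;p_{Ik}\,a_{ik|Il}+a_{lk|I}\,a_{il|Ik}.\label{eq:tri2}
\end{align}
The first restates \eqref{eq:sylv}. For the second, use the first to eliminate $a_{ik|Il}$ and $a_{il|Ik}$, and then apply \eqref{eq:quadric}.

For an edge $e=(k|I)$, put $A_i(e)=a_{ik|I}$. Let $N$ be any corner of a square $(kl|I)$ with $i\notin Ikl$. Let $e_k,e_l$ be the edges of the square at $N$, and let $e_k'$ be the edge opposite to $e_k$. Then
\begin{equation}\label{eq:step}
p_N\,A_i(e'_k)\;=\;p_{N\sd l}\,A_i(e_k)\,\pm\,a_{lk|I}\,A_i(e_l),
\end{equation}
with a plus sign exactly when $l\in N$. Indeed, this is \eqref{eq:tri1} for $N\in\{I,Il\}$, and it is \eqref{eq:tri2} for $N\in\{Ik,Ikl\}$.

\begin{proposition}\label{prop:routes}
If $e=(k|I)$ is an edge of $\K$ with $i\notin I$, then
$$a_{ik|I}=\sum_P W(P)\qquad\text{and}\qquad a_{ki|I}=\sum_P\overline W(P),$$
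where $P$ runs over the $i$-routes ending at $e$. Up to sign, the terms of each sum are distinct reduced monomials, even when $X$ is symmetric.
\end{proposition}

\begin{proof}
We use induction along an $i$-sweep. If $e$ lies in $\C_i$, the only route to $e$ has no steps, and its weight is $a_{ik|I}$. Otherwise $e$ is an exit of a unique square. Sorting the routes by their last step gives the recursion \eqref{eq:step}. This proves the first formula, and the second follows by transposing $X$.

No square is crossed twice, so each weight is reduced. The almost-principal minors in $W(P)$ record the squares at which $P$ turns. This information lets us retrace $P$ from $e$, one step at a time. Hence the monomial determines the route.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add the identities \eqref{eq:sylv} along the chain. The left side telescopes to $x_{ij}$. Applying Proposition~\ref{prop:routes} to both factors on the right gives \eqref{eq:main}. The last assertion is Proposition~\ref{prop:routes} for $e=(j|\emptyset)$.
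\end{proof}

\begin{proposition}\label{prop:basis}
For general $X$, and also for symmetric $X$, the reduced monomials of a chart form a $\Z$-basis of the ring $\Z[x_{ij}][p_I^{-1}:I\in\K]$. Over any field, each solution of the equations \eqref{eq:quadric} for the squares of $\K$, with $p_\emptyset=1$ and all $p_I\ne0$, comes from a unique general (respectively, symmetric) matrix.
\end{proposition}

\begin{proof}
The reduced monomials span the ring by Theorem~\ref{thm:main} and \eqref{eq:quadric}. Let $F$ be the field generated over $\Q$ by the $p_I$ with $I\in\K$.

For general $X$, the $n^2$ coordinates $p_I$ with $I\neq\emptyset$ and $a_{kl|I}$ with $k<l$ generate the field $\Q(x_{ij})$. Hence they are algebraically independent. The reduced monomials in the almost-principal minors are nonzero $F$-multiples of distinct Laurent monomials in the $a_{kl|I}$ with $k<l$. So they are linearly independent over $F$.

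For symmetric $X$, the field $\Q(x_{ij})$ is obtained from $F$ by adjoining square roots of the binomials in \eqref{eq:quadric}. Comparing transcendence degrees shows that the $\binom{n+1}2$ minors $p_I$ with $I\neq\emptyset$ are algebraically independent. The binomials are irreducible polynomials in these minors, and no two are proportional. Hence the squarefree products of their square roots are linearly independent over $F$.

In both cases the reduced monomials form a basis, so the equations \eqref{eq:quadric} generate all relations among the coordinates. A solution therefore defines a homomorphism from our ring to the field, and the images of the $x_{ij}$ form the matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(a)]
We have shown that charts have both properties. Conversely, suppose that $\K$ has them. Fix $k\ne l$, and specialize $X$ to the identity matrix with the additional entries $x_{kl}=x_{lk}=t$. Each $p_I$ becomes $1$ or $1-t^2$. The almost-principal minors in all directions other than $\{k,l\}$ vanish. Since $t$ is not a rational function of $t^2$, the family $\K$ has a square in direction $\{k,l\}$. Now (A1) gives $|\K|\ge\binom{n+1}2+1$, and algebraic independence gives the reverse inequality.
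\end{proof}

\section{Symmetric matrices and vines}\label{sec:vines}

A \emph{regular vine} \cite{BC} is a sequence of trees $T_1,\dots,T_{n-1}$. The vertex set of $T_1$ is $[n]$. The vertices of $T_{m+1}$ are the edges of $T_m$, and two of them may be joined only if they share an endpoint. Label each edge by the set of elements of $[n]$ from which it is built. It is shown in \cite{BC} that an edge of $T_m$ has a label $Ikl$ of size $m+1$, that its endpoints have labels $Ik$ and $Il$, and that each pair $\{k,l\}$ arises from exactly one edge. For $m\ge2$, the shared endpoint has label $I$. So the labels, the singletons and $\emptyset$ form a chart. This chart contains $[n]$.

\begin{proof}[Proof of Theorem~\ref{thm:class}(b)]
If $\K$ contains all singletons, then \eqref{eq:single} is the expansion of $x_{ij}$, and its coefficients are $\pm1$.

Suppose that $\{i\}\notin\K$. Then $\emptyset\notin\C_i$, so $\emptyset$ is the far corner of a square $(kl|\emptyset)$. Let $\LL$ be the stage of an $i$-sweep just before $\emptyset$ is added. Call an element \emph{old} if its expansion does not involve $a_{kl}$. The old elements form a ring, which contains $a_{kl}^2$. By Proposition~\ref{prop:routes}, $A_i(e)$ is old for every edge $e$ of $\LL$. In particular, $a_{ik|l}$ and $a_{il|k}$ are old.

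Join $\{k,l\}$ to a set containing $i$ by a path in $\LL$. Telescoping \eqref{eq:sylv} with $j=i$ along this path shows that $p_{ikl}/p_{kl}$ is old. By \eqref{eq:sylv} and \eqref{eq:tri2},
$$x_{ii}=\frac{p_{ikl}}{p_{kl}}+\frac{a_{il|k}^2}{p_kp_{kl}}+\frac{a_{ik}^2}{p_k}
\qquad\text{and}\qquad a_{ik}=\frac{p_k\,a_{ik|l}+a_{kl}\,a_{il|k}}{p_{kl}}.$$
Thus $x_{ii}$ is an old element plus $2a_{kl}\cdot a_{ik|l}a_{il|k}/p_{kl}^2$. Its expansion therefore has a nonzero even coefficient.
\end{proof}

\begin{example}\label{ex:catalan}
Let $\K$ be the chart of intervals, which comes from the D-vine, and let $i<j$. A route ending at $(j|\emptyset)$ crosses only squares $(kl|I)$ with $i<k<l$, and their near corners are $Ik$. Draw each square $(kl|I)$ with $k<l$ at the point $(k+l-2,\,l-k)$, and draw the edge $(l|\emptyset)$ at $(2l-2,0)$. The exit in direction $k$ leads northeast, and the exit in direction $l$ leads southeast. After prepending a northeast run from $(2i-2,0)$ to the square where it starts, a route becomes a Catalan path to $(2j-2,0)$. This is a bijection.

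Now assign each denominator $p_N$ to the preceding step. Straight steps then have weight $1$, peaks have weight $a_{kl|I}/p_I$, and valleys have weight $-a_{lk|I}/p_{Ikl}$. Each intermediate visit to the axis at $(l|\emptyset)$ contributes $1/p_l$. The minus signs disappear in the signed minors of the next section. We recover \cite[Theorem 1.1]{STW}, and we see that it holds for all square matrices if the minors at the valleys are transposed.
\end{example}

\section{Rhombus tilings and positivity}\label{sec:tilings}

For $R,C\subseteq[n]$ of size $m$, the \emph{signed minor} $[R,C]$ is $(-1)^{\lfloor m/2\rfloor}$ times the minor with rows $R$ and columns $C$, both in increasing order. As in \cite{KP,STW}, we take $\p_I=[I,I]$ and $\sa_{kl|I}=[Ik,Il]$ as coordinates. Expansions in this section refer to these. With $\pi_m=(-1)^{\lfloor m/2\rfloor}$, we have
$$\p_I=\pi_{|I|}\,p_I\qquad\text{and}\qquad \sa_{kl|I}=\pi_{|I|}\,\eta_{kl}\,a_{kl|I},$$
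where $\eta_{kl}$ is $-1$ raised to the number of elements of $I$ that are not between $k$ and $l$.

Note that $\pi_m\pi_{m+1}=(-1)^m$ and $\pi_{m+2}=-\pi_m$, and that $\eta_{ik}\eta_{kj}=(-1)^{|I|}\eta_{ij}$ for $i,j,k\notin I$. These rules turn \eqref{eq:quadric} and \eqref{eq:sylv} into
\begin{align}
\sa_{kl|I}\,\sa_{lk|I}&\;=\;\p_I\,\p_{Ikl}+\p_{Ik}\,\p_{Il},\label{eq:squadric}\\
\p_{Ik}\,\sa_{ij|I}&\;=\;\pm\,\p_I\,\sa_{ij|Ik}+\sa_{ik|I}\,\sa_{kj|I},\label{eq:ssylv}
\end{align}
with a plus sign in \eqref{eq:ssylv} exactly when $k$ is between $i$ and $j$. For distinct $i,k,l$, set $\varepsilon_k=1$ if $k$ is the middle one of the three and $\varepsilon_k=-1$ otherwise. Define $\varepsilon_l$ in the same way. Then \eqref{eq:tri1} and \eqref{eq:tri2} become
\begin{align*}
\p_{Il}\,\sa_{ik|I}&\;=\;\varepsilon_l\,\p_I\,\sa_{ik|Il}+\sa_{lk|I}\,\sa_{il|I},\\
\p_{Ikl}\,\sa_{ik|I}&\;=\;-\varepsilon_l\,\p_{Ik}\,\sa_{ik|Il}-\varepsilon_k\,\sa_{lk|I}\,\sa_{il|Ik}.
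\end{align*}
Checking the four corners, we find that both terms on the right of the signed form of \eqref{eq:step} have a plus sign if and only if
\begin{equation}\label{eq:good}
N=\begin{cases}Ikl&\text{when $i$ is the middle one of $i,k,l$},\\ Ik&\text{when $k$ is the middle one},\\ Il&\text{when $l$ is the middle one.}\end{cases}
\end{equation}

Label the vertices of a rhombus tiling of the regular $2n$-gon by subsets of $[n]$, as in \cite{KP}. By \cite{LZ,Eln}, the resulting families are exactly the families of size $\binom{n+1}2+1$ that are \emph{strongly separated}. This means that for no $r<s<t$ do both $\{s\}$ and $\{r,t\}$ occur as traces on $\{r,s,t\}$. There is one rhombus in each direction, so these families are charts. We call them \emph{tilings}.

\begin{lemma}\label{lem:tiling}
A chart is a tiling if and only if, for every $i$, all near corners satisfy \eqref{eq:good}.
\end{lemma}

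\begin{proof}
Let $T=\{i,k,l\}$ be a triple. The three squares with directions in $T$ project onto three faces of the cube on $T$. These faces cover all vertices except one, say $M_T$. It contains $i$ if and only if $i\notin B_{kl}$, and similarly for $k$ and $l$. By (A3), $M_T$ is the only subset of $T$ that is not a trace. So $\K$ is a tiling if and only if each $M_T$ consists of the middle element of $T$ or of the two outer elements.

The set $M_T$ is nonempty because $\emptyset\in\K$. For each $i\in M_T$, the near corner of $(kl|B_{kl})$ satisfies $N\cap\{k,l\}=T\setminus M_T$. Hence \eqref{eq:good} is the same condition on $M_T$.
\end{proof}

Two $n$-subsets $S,S'$ of $[2n]$ are \emph{weakly separated} if no increasing sequence of four elements alternates between $S\setminus S'$ and $S'\setminus S$. Any $n^2+1$ pairwise weakly separated sets index an extended cluster of the Grassmannian $\mathrm{Gr}(n,2n)$, and every Pl\"ucker coordinate is a cluster variable or is frozen \cite{Sco,OPS}. By the positivity theorem of Lee and Schiffler \cite{LS}, every Pl\"ucker coordinate is therefore a Laurent polynomial with nonnegative integer coefficients in those $n^2+1$ Pl\"ucker coordinates.

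\begin{proof}[Proof of Theorem~\ref{thm:class}(c)]
Suppose first that $\K$ is not a tiling. By Lemma~\ref{lem:tiling}, the signed form of \eqref{eq:step} has a minus sign for some $i$ and some square $f$ with its near corner. The expansions of the minors at the two entrances are nonzero. By Proposition~\ref{prop:routes}, they do not involve the almost-principal minor of $f$. So the two terms on the right share no monomial, and the three signed minors at $e_k,e_l,e_k'$ cannot all have nonnegative expansions.

Now let $\K$ be a tiling. It suffices to treat general $X$, because passing to symmetric $X$ and reducing by \eqref{eq:squadric} preserves nonnegativity. Form the $n\times2n$ matrix whose $k$th column is $(-1)^{n-k}$ times the $k$th unit vector, for $k\le n$, and whose last $n$ columns are $X$. Normalize its Pl\"ucker coordinates so that the one indexed by $[n]$ equals $1$. By Laplace expansion, the one indexed by
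$$S(R,C)\;=\;([n]\setminus R)\,\cup\,\{n+c:c\in C\}$$
equals $[R,C]$.

We claim that two coordinates $[R,C]$ and $[R',C']$ of $\K$ give weakly separated sets, unless they are the two almost-principal minors of one square. Let $f$ and $f'$ be the vertices or squares to which they belong. For $t\in[n]$, let $\Sigma_t$ be the set of values $1_U(t)-1_{U'}(t)$ with $U\in f$ and $U'\in f'$. Faces of the cube are product sets, so these values can be prescribed independently for different $t$. By strong separation, we cannot choose alternating nonzero values from three sets $\Sigma_r,\Sigma_s,\Sigma_t$ with $r<s<t$.

Put $\alpha=1_R-1_{R'}$ and $\beta=1_C-1_{C'}$, so that $\alpha_t,\beta_t\in\Sigma_t$. The difference of the indicator vectors of $S(R,C)$ and $S(R',C')$ is $(-\alpha,\beta)$. An alternation of length four must use two entries from each half. After exchanging the two minors if necessary, we get $r<s$ and $r'<s'$ with
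$$\alpha_r=-1,\qquad\alpha_s=1,\qquad\beta_{r'}=1,\qquad\beta_{s'}=-1.$$
If $r\ne r'$ or $s\ne s'$, then three of these entries alternate, which is impossible. So $r=r'$ and $s=s'$. It follows that $r\in(C\setminus R)\cap(R'\setminus C')$ and $s\in(R\setminus C)\cap(C'\setminus R')$. Thus $f$ and $f'$ are both the square of direction $\{r,s\}$, and the two minors are transposes of each other. This proves the claim.

Choose one almost-principal minor from each square, in any way. The chosen minors and the $\p_I$ give $n^2+1$ pairwise weakly separated sets. Hence any signed minor $z$ is a Laurent polynomial in them with nonnegative coefficients.

Finally, fix a reduced monomial $\mu$ in the almost-principal minors. Let $c_\mu$ be its coefficient in the expansion of $z$, a Laurent polynomial in the $\p_I$. Make the choice above so that every factor of $\mu$ is chosen, and eliminate the other minors by \eqref{eq:squadric}. Distinct reduced monomials in the almost-principal minors acquire distinct multidegrees in the chosen ones, and $\mu$ is unchanged. So $c_\mu$ is also the coefficient of $\mu$ in the Laurent polynomial for $z$. Hence its coefficients are nonnegative.
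\end{proof}

For the entries we can avoid cluster algebras and give an explicit rule. Fix a tiling $\K$ and indices $i\le j$; the case $i>j$ follows by transposition. Let $W^+$ and $\overline W{}^+$ be the route weights with signed minors in place of unsigned ones and with all signs plus. For an edge $e=(k|I)$ of $\K$ with $i,j\notin I$, put $\phi(e)=\sa_{ik|I}$ and $\psi(e)=\sa_{kj|I}$. By Lemma~\ref{lem:tiling} and the induction in Proposition~\ref{prop:routes},
\begin{equation}\label{eq:plus}
\phi(e)=\sum_PW^+(P)\qquad\text{and}\qquad\psi(e)=\sum_Q\overline W{}^+(Q),
\end{equation}
summed over the $i$-routes and the $j$-routes ending at $e$.

For $V\in\K$ with $i,j\notin V$, put $h(V)=\sa_{ij|V}$. We attach one identity to each such $V$. If $\K$ has an edge $e=(k|V)$ with $i\le k\le j$, we take the least such $k$. Then \eqref{eq:ssylv} reads
\begin{equation}\label{eq:type1}
h(V)\;=\;\frac{\p_V}{\p_{Vk}}\,h(Vk)+\frac1{\p_{Vk}}\,\phi(e)\psi(e),
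\end{equation}
where the first term is absent for $k\in\{i,j\}$. If there is no such edge, then $V\notin\C_i$. In that case $V$ is the far corner, with respect to $i$, of a unique square $(kl|I)$. Let $N$ be its near corner and $e_k,e_l$ its entrances.

\begin{lemma}\label{lem:type2}
In the second case, $k$ and $l$ lie outside the interval $[i,j]$, and
\begin{equation}\label{eq:type2}
\begin{split}
h(V)\;=\;&\frac{\p_N\p_V+2\,\p_{N\sd k}\,\p_{N\sd l}}{\p_N^2}\,h(N)+\frac{\p_{N\sd l}}{\p_N}\,h(N\sd k)+\frac{\p_{N\sd k}}{\p_N}\,h(N\sd l)\\
&+\frac{\sa_{kl|I}}{\p_N^2}\,\phi(e_k)\psi(e_l)+\frac{\sa_{lk|I}}{\p_N^2}\,\phi(e_l)\psi(e_k).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eq:good}. If $N=Ikl$, then $(k|V)$ and $(l|V)$ are edges of $\K$, so $k,l\notin[i,j]$. Otherwise we may assume that $N=Il$ and $V=Ik$. Then $(l|V)$ is an edge of $\K$, so $l\notin[i,j]$. Since $l$ is between $i$ and $k$, we also have $k\notin[i,j]$.

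Consequently \eqref{eq:good} holds for $j$ as well as for $i$, and
$$\p_N\phi(e_k')=\p_{N\sd l}\,\phi(e_k)+\sa_{lk|I}\,\phi(e_l),\qquad
\p_N\psi(e_k')=\p_{N\sd l}\,\psi(e_k)+\sa_{kl|I}\,\psi(e_l).$$
Multiply these two equations. For each edge $e=\{U,U'\}$ of the square, \eqref{eq:ssylv} gives $\phi(e)\psi(e)=\p_{U'}h(U)+\p_Uh(U')$. Substitute this for $e_k,e_l,e_k'$, and apply \eqref{eq:squadric}. The term $\p_N^2\p_V\,h(N\sd l)$ cancels from both sides. Dividing by $\p_N^2\p_{N\sd l}$ leaves \eqref{eq:type2}.
\end{proof}

For symmetric $X$ and $i=j$, equation \eqref{eq:type2} is a form of Kashaev's recurrence; compare \cite{KP2,Leaf}.

A \emph{fork} is built as follows. Start at $V=\emptyset$ and select a term on the right of the identity attached to $V$. If the term contains $h(V')$, move to $V'$ and repeat. If it contains $\phi(e)\psi(e')$, finish by choosing an $i$-route $P$ ending at $e$ and a $j$-route $Q$ ending at $e'$. The weight of the fork is $W^+(P)\overline W{}^+(Q)$ times the coefficients of the selected terms.

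\begin{theorem}\label{thm:forks}
For every rhombus tiling, $x_{ij}$ is the sum of the weights of all forks. This formula is subtraction-free, and only principal minors occur in its denominators.
\end{theorem}

\begin{proof}
A move by \eqref{eq:type1} enlarges $V\cap[i,j]$. A move by \eqref{eq:type2} preserves $V\cap[i,j]$ and leads to an earlier vertex of a fixed $i$-sweep. So there are finitely many forks. Expand $x_{ij}=h(\emptyset)$ by the two identities, and then use \eqref{eq:plus}.
\end{proof}

\begin{example}
For $n=3$, the tiling other than the intervals consists of all subsets except $\{2\}$. For symmetric $X$, the forks give
$$x_{22}\;=\;\frac{\p_{123}+\p_1\p_{23}+\p_3\p_{12}}{\p_{13}}+\frac{2\,\p_1\p_3\p_{123}+2\,\sa_{13}\,\sa_{12|3}\,\sa_{23|1}}{\p_{13}^2}.$$
The coefficients $2$ illustrate Theorem~\ref{thm:class}(b).
\end{example}

\section{Correlation matrices from charts}\label{sec:corr}

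We return to unsigned minors. A \emph{correlation matrix} is a real symmetric positive definite matrix with unit diagonal. The set of these matrices is the open \emph{elliptope} $\mathcal E_n$.

Fix a chart $\K$. Let $\Omega$ be the set of real symmetric matrices with $p_I>0$ for all $I\in\K$. For $X\in\Omega$ and $I=B_{kl}$, define $\rho_{kl}$ and $s_{kl}>0$ by
\begin{equation}\label{eq:rho}
\rho_{kl}=\frac{a_{kl|I}}{\sqrt{p_{Ik}\,p_{Il}}},\qquad s_{kl}^2\;=\;1-\rho_{kl}^2\;=\;\frac{p_I\,p_{Ikl}}{p_{Ik}\,p_{Il}}.
\end{equation}
If $X$ is positive definite, then $\rho_{kl}$ is the usual partial correlation of $k$ and $l$ given $B_{kl}$. The \emph{scalings} $X\mapsto DXD$, with $D$ a positive diagonal matrix, preserve $\Omega$ and each $\rho_{kl}$.

\begin{lemma}\label{lem:onto}
The map $X\mapsto(\rho_{kl})$ sends $\Omega$ onto $(-1,1)^{\binom n2}$. Its fibers are the orbits under scaling.
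\end{lemma}

\begin{proof}
Let $\rho$ be a point of the open cube. For any $J\in\K^1$, the family $\K^1\cup\{J\cup\{1\}\}$ has $n+1$ members and an edge in every direction. So it is full and has no squares. Set $p_I=1$ on this family, and grow it to $\K$ by Lemma~\ref{lem:extend}. Each new vertex completes exactly one square, and \eqref{eq:rho} assigns it a positive value. Divide all values by $p_\emptyset$, and put $a_{kl|I}=\rho_{kl}\sqrt{p_{Ik}p_{Il}}$. The equations \eqref{eq:quadric} hold, so Proposition~\ref{prop:basis} provides a preimage in $\Omega$.

Suppose that $X$ and $X'$ have the same image, and let $r_I=p_I(X')/p_I(X)$. Then $r_Ir_{Ikl}=r_{Ik}r_{Il}$ on every square. Since $\K^k$ is connected, $r_{Ik}/r_I$ has the same value $d_k^2$ on all edges in direction $k$. Hence $r_I=\prod_{k\in I}d_k^2$. For $D=\mathrm{diag}(d_1,\dots,d_n)$ with $d_k>0$, the matrices $X'$ and $DXD$ have the same coordinates, so they are equal.
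\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(d)]
If $[n]\in\K$, then $\K$ contains a maximal chain of subsets, by (A2). By Sylvester's criterion, $\Omega$ is the positive definite cone. Each orbit contains exactly one correlation matrix, so Lemma~\ref{lem:onto} gives the bijection.

If $[n]\notin\K$, take the matrix with unit diagonal and all other entries equal to $-t$, where $t=2/(2n-3)$. Its principal minors of size $m$ equal $(1+t)^{m-1}(1-(m-1)t)$. They are positive for $m<n$ and negative for $m=n$. So this matrix lies in $\Omega$, but its orbit misses $\mathcal E_n$. By Lemma~\ref{lem:onto}, its image in the cube is not attained on $\mathcal E_n$.
\end{proof}

To invert the bijection, we give each $i$-route $P$ a new weight $w(P)$. A route starting at $(k|I)$ has initial weight $\rho_{ik}\prod_{m\in I}s_{im}$, where $\rho_{ii}=1$. A step across $(kl|I)$ contributes the following factor, with the same sign as before:
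$$
\begin{array}{c|cc}
&\text{straight}&\text{turn}\\\hline
N\in\{Ik,Il\}&s_{kl}&\pm\rho_{kl}\\
N\in\{I,Ikl\}&1/s_{kl}&\pm\rho_{kl}/s_{kl}
\end{array}
$$

\begin{theorem}\label{thm:corr}
Let $\K$ be a chart with $[n]\in\K$, and let $e_1,\dots,e_n$ be the edges of a maximal chain in $\K$. Let $L_{it}$ be the sum of $w(P)$ over the $i$-routes ending at $e_t$. The correlation matrix $Y=(y_{ij})$ with partial correlations $\rho$ is the Gram matrix of the rows of $L$, rescaled to unit length. If $\K$ comes from a regular vine, then only the first row of the table occurs, and
$$y_{ij}\;=\;\sum_Pw(P),$$
summed over the $i$-routes ending at $(j|\emptyset)$.
\end{theorem}

\begin{proof}
By \eqref{eq:rho}, the quantity $p_{Ii}/(p_I\prod_{m\in I}s_{im}^2)$ takes equal values at adjacent members $I$ of $\K^i$. So it is constant on $\K^i$. Let $X$ be the scaling of $Y$ for which all $n$ constants are $1$.

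For an edge $e=(k|I)$, put $u_i(e)=a_{ik|I}/\sqrt{p_Ip_{Ik}}$. If $e$ is the start of an $i$-route, then $u_i(e)$ is its initial weight. Writing $V$ for the far corner, \eqref{eq:step} becomes
$$u_i(e_k')\;=\;\sqrt{\frac{p_{N\sd k}\,p_{N\sd l}}{p_N\,p_V}}\;u_i(e_k)\;\pm\;\frac{a_{kl|I}}{\sqrt{p_N\,p_V}}\;u_i(e_l).$$
These coefficients are the entries of the table. Hence $u_i(e)$ is the sum of $w(P)$ over the $i$-routes ending at $e$. Telescoping \eqref{eq:sylv} along the chain gives $X=LL^T$, which proves the first claim.

For a vine we have $\emptyset\in\K^i$ for all $i$. So $x_{ii}=1$, and $y_{ij}=x_{ij}=u_i(j|\emptyset)$. Moreover, $\K$ contains $\emptyset$, $[n]$ and all singletons. Hence every set $M_T$ in the proof of Lemma~\ref{lem:tiling} has two elements, and this forces $N\in\{Ik,Il\}$.
\end{proof}

For the D-vine, this is the classical description of a positive definite matrix by Schur parameters; see \cite{Con}. Here is a case that is neither a D-vine nor a C-vine.

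\begin{example}[$n=5$]
Consider the vine whose squares are
$$12,\ \ 23,\ \ 34,\ \ 35,\ \ 13|2,\ \ 24|3,\ \ 45|3,\ \ 14|23,\ \ 25|34,\ \ 15|234.$$
Nine $1$-routes end at $(5|\emptyset)$. With $\alpha=s_{12}s_{13}\rho_{14}$ and $\beta=\rho_{12}s_{23}-s_{12}\rho_{13}\rho_{23}$, their sum is
\begin{align*}
y_{15}\;=\;&\rho_{35}\,(\rho_{12}\rho_{23}+s_{12}\rho_{13}s_{23})+s_{35}\rho_{45}\,(s_{24}\alpha+\rho_{24}\beta)\\
&+s_{35}s_{45}\rho_{25}\,(s_{24}\beta-\rho_{24}\alpha)+s_{35}s_{45}s_{25}s_{12}s_{13}s_{14}\rho_{15}.
\end{align*}
\end{example}

Two questions remain open. The terms of \eqref{eq:main} can cancel after reduction. Formula \eqref{eq:single} and Theorem~\ref{thm:forks} avoid this for vines and tilings, but we have no cancellation-free rule for all entries in an arbitrary chart. Also, our proof of Theorem~\ref{thm:class}(c) does not say what the coefficients of an arbitrary minor count. Is there a version of forks for minors of every size?

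\end{document}
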